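\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Independence of noninteger harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\a>0$ be any noninteger. We prove unconditionally that the phases of $\gg\sqrt{N/\log N}$ of the harmonics $\sin k^{\a}x$, $k\leq N$, can be prescribed independently, within every interval of length $\exp(C\sqrt{N\log N})$. There is also an infinite set of indices of the same order of growth on which the series $\sum_k c_k\sin k^{\a}x$, with arbitrary real coefficients, converges uniformly on $\R$ only if $\sum_k|c_k|<\infty$. The same method shows that the sums $\sum_{k\leq N}\pm k^{\a}$ obey a local limit theorem down to the scale $\exp(-N^{1/60})$.
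\end{abstract}

\maketitle

\section{Introduction}

Let $\a>0$, and let $\{c_k\}$ be a sequence of real numbers. The behaviour of the series
\begin{equation}\label{1.1}
\sum_k c_k\sin k^{\a}x
\end{equation}
on the whole real line depends on an arithmetic question: to what extent can its harmonics be moved independently of one another? We study this question for all noninteger $\a$.

Suppose first that the $c_k$ are positive and nonincreasing. For $\a=1$, Chaundy and Jolliffe \cite{CJ} showed that \eqref{1.1} converges uniformly exactly when $kc_k\to0$. Oganesyan \cite{Og} proved the same for all odd $\a$, and found that for even $\a$ the criterion is $\sum_kc_k<\infty$. Gabdullin \cite{Gab} settled the problem on bounded sets for every noninteger $\a$. On $\R$ he obtained the criterion $\sum_kc_k<\infty$ for \emph{rational} noninteger $\a$. In that case the $\a$-th powers of the square-free numbers are linearly independent over $\Q$ by a theorem of Besicovitch \cite{Bes}, so Kronecker's theorem allows one to prescribe their phases. Gabdullin conjectured that these powers, or at least a large part of them, are independent for every noninteger $\a$.

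The difficulty lies in the word ``every''. Only countably many $\a$ admit any linear relation among the $k^{\a}$, and Bays, Kirby and Wilkie \cite{BKW} showed that exponentially transcendental $\a$ admit none. But relations do occur, for instance $2^{\a}=3\cdot1^{\a}$ for $\a=\log_23$, and for a given exponent such as $\sqrt2$ or $\pi$ it is not known how to exclude them. Using o-minimal point counting, Harrison \cite{Har} recently proved that for every irrational $\a$ and every fixed $h$ almost all sums of $h$ of the numbers $k^{\a}$, $k\leq N$, are distinct. Prescribing many phases, however, requires control of relations with many terms. A geometric progression gives $\gg\log N$ indices $k\leq N$ whose phases can be prescribed, and for integer $\a$ this is the true order. We know of no earlier bound, valid for all noninteger $\a$, that exceeds a power of $\log N$.

We obtain $N^{1/2-o(1)}$ such indices for every noninteger $\a>0$. All our results come from a lower bound for the time at which the harmonics first return together to their initial position. We state it for a class of functions containing $z^{\a}$. Put
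$$
j=\lfloor\a\rfloor+1,\qquad R(y)=e^{-y}-\sum_{i=0}^{j-1}\frac{(-y)^i}{i!}.
$$
Call a measurable function $w\colon(0,\infty)\to[1/2,3/2]$ a \emph{weight}, and define
\begin{equation}\label{1.2}
f_w(z)=\frac1{\Gamma(-\a)}\int_0^{\infty}w(t)R(zt)\,t^{-\a-1}\,dt,\qquad z>0.
\end{equation}
For $w=1$ we have $f_w(z)=z^{\a}$, by the Cauchy--Saalsch\"utz formula \cite[\S12.21]{WW}. The function $R$ and each of its derivatives keep a constant sign on $(0,\infty)$. So if $|w-1|\leq\e$, then $f_w$ and all its derivatives agree with those of $z^{\a}$ up to a relative error of at most $\e$.

\begin{theorem}\label{th1.1}
Let $\a>0$, $\a\notin\N$, let $N\geq N_0(\a)$ be an integer, and let
\begin{equation}\label{1.3}
12\log N\leq T\leq N/100.
\end{equation}

(a) For every weight $w$ and every real $x$ with $1\leq x\leq\exp\big(\frac1{10}\sqrt{NT}\big)$ there is a positive integer $k\leq N$ with $\|xf_w(k)\|>e^{-T}$. In particular,
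$$
\max_{k\leq N}\|xk^{\a}\|>e^{-T}.
$$

(b) For every $x\geq\exp\big(20\sqrt{NT}\big)$ there is a weight $w$ with $|w-1|\leq e^{-T}$ such that $\|xf_w(k)\|\leq e^{-T}$ for all $k\leq N$.
\end{theorem}

Thus for this class of functions the threshold is $\log x\asymp\sqrt{NT}$. For comparison, Vinogradov's estimates for $\sum_{k\leq N}e(xk^{\a})$ (see \cite[\S8.5]{IK}) have a much stronger conclusion, but are nontrivial only for $\log x\ll(\log N)^{3/2}$.

The second theorem is an effective Kronecker theorem which needs no hypothesis of linear independence.

\begin{theorem}\label{th1.2}
Let $\a>0$, $\a\notin\N$, let $0<\d<1/2$ and $N\geq N_0(\a,\d)$. There is a set $\D\subset\{1,\ldots,N\}$ with
$$
|\D|\geq\frac{\d}{60}\sqrt{\frac N{\log N}}
$$
such that, for any real numbers $\theta_k$, every interval of length $\exp\big(3\d^{-1}\sqrt{N\log N}\big)$ contains a point $x$ with
$$
\|k^{\a}x-\theta_k\|<\d\qquad\text{for all }k\in\D.
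$$
\end{theorem}

The length $X$ of the interval is close to optimal for a set of this size. Indeed, for $\d<1/8$ the targets $\theta_k\in\{0,1/2\}$ already force $XN^{\a}\gg2^{|\D|}$. The theorem is new for rational $\a$ as well. For $\a=1/2$, the usual effective argument applies Liouville's inequality in a multiquadratic field, and on intervals of length $\exp(N^{O(1)})$ it handles only $N^{o(1)}$ of the numbers $\sqrt k$, $k\leq N$.

Next, Gabdullin's criterion holds for every noninteger $\a$ along a subsequence of nearly quadratic growth, with no condition on the coefficients.

\begin{theorem}\label{th1.3}
Let $\a>0$, $\a\notin\N$. There is a set $\A\subset\N$ with
$$
|\A\cap[1,N]|\geq\frac1{110}\sqrt{\frac N{\log N}},\qquad N\geq N_0(\a),
$$
such that for all real $c_k$, $\theta_k$ and every finite $E\subset\A$
\begin{equation}\label{1.4}
\sup_{x\in\R}\,\sum_{k\in E}c_k\sin(k^{\a}x+\theta_k)\geq\frac12\sum_{k\in E}|c_k|.
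\end{equation}
Consequently, the series $\sum_{k\in\A}c_k\sin(k^{\a}x+\theta_k)$ converges uniformly on $\R$ if and only if $\sum_{k\in\A}|c_k|<\infty$.
\end{theorem}

For $\a\in\N$, a set satisfying \eqref{1.4} has only $O(\log N)$ elements up to $N$, by the classical bound for Sidon sets of integers \cite{Rud}.

Our last theorem involves all the frequencies at once. It says that their signed sums are evenly distributed at scales far below any power of $N$.

\begin{theorem}\label{th1.4}
Let $\a>0$, $\a\notin\N$, and put $\sigma^2=\sum_{k\leq N}k^{2\a}$. As $N\to\infty$, uniformly in $\tau\in\R$ and $\exp(-N^{1/60})\leq\eta\leq1$,
$$
\#\Big\{\e\in\{\pm1\}^N:\Big|\sum_{k\leq N}\e_kk^{\a}-\tau\Big|\leq\eta\Big\}
=2^N\frac{2\eta}{\sigma\sqrt{2\pi}}\Big(e^{-\tau^2/(2\sigma^2)}+o(1)\Big).
$$
\end{theorem}

The exponent $1/60$ has not been optimized.

These results do not settle Gabdullin's conjecture. We exclude relations with bounded or moderately large coefficients (see Lemma \ref{lem4.1}), not all rational relations. We also do not decide whether his criterion holds for the complete series \eqref{1.1} at every irrational $\a$. Theorem \ref{th1.1}(b) shows that extending the range of $x$ in part (a) would require properties of $z^{\a}$ that are not shared by all the functions $f_w$.

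\smallskip

Section \ref{sec2} contains the main lemma, and Sections \ref{sec3}--\ref{sec6} contain the proofs of the four theorems. The idea is to find an integer combination $\sum_hp_h(z+h)^{\a}$, with small coefficients, that passes gradually through all sizes down to $\exp(-c\sqrt{NT})$ as $z$ runs over the integers. Finite differences are a classical source of such small quantities (see \cite{HRR} for their use in sumset problems), but their coefficients grow too fast for us. The pigeonhole principle gives much better polynomials, as in the work of Bloch and P\'olya \cite{BP} and of Borwein, Erd\'elyi and K\'os \cite{BEK}. By itself it cannot prevent the combination from vanishing, and proving nonvanishing directly would be a transcendence problem. We avoid this by squaring the polynomial. The combination then becomes the Laplace transform of a positive function, so it is positive and logarithmically convex in $z$.

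\bigskip

\textbf{Notation.} We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to the nearest integer. The symbols $F\ll G$ and $G\gg F$ mean that $|F|\leq CG$, where $C$ may depend on $\a$ but on nothing else. The base $2$ logarithm is denoted by $\log_2$. From now on $\a>0$ is a fixed noninteger.

\section{Auxiliary results}\label{sec2}

Suppose that $P(X)=\sum_hp_hX^h$ is divisible by $(1-X)^j$. Then $\sum_hp_h(z+h)^i=0$ for $0\leq i<j$, so the polynomial part of $R$ cancels in \eqref{1.2} and
\begin{equation}\label{2.1}
\sum_hp_hf_w(z+h)=\frac1{\Gamma(-\a)}\int_0^{\infty}w(t)P(e^{-t})e^{-zt}\,t^{-\a-1}\,dt,\qquad z>0.
\end{equation}
We shall apply this to a polynomial built from the following one.

\begin{lem}\label{lem2.1}
Let $K\geq1$ and $H\geq2$ be integers, and let $m=\lfloor\sqrt{K\log_2H}\rfloor$. There is a polynomial $Q\in\Z[X]$ of degree at most $K$, with $Q(0)\neq0$ and with coefficients at most $H$ in absolute value, such that
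$$
|Q(e^{-t})|\leq2H(K+1)2^{-m}e^{3Kt},\qquad t\geq0.
$$
\end{lem}

\begin{proof}
Put $\e=H(K+1)2^{-m}$. To each vector $q\in\{0,\ldots,H\}^{K+1}$ attach the numbers
$$
\mu_i(q)=\sum_{h=0}^Kq_h(h/K)^i\in[0,H(K+1)],\qquad 0\leq i<m.
$$
Divide $[0,H(K+1)]$ into $2^m$ intervals of length $\e$. Since $2^{m^2}\leq H^K<(H+1)^{K+1}$, there are two distinct vectors whose numbers $\mu_i$ fall into the same interval for each $i$. Their difference $q\neq0$ satisfies $|q_h|\leq H$ and $|\mu_i(q)|\leq\e$ for $i<m$.

Let $Q_1(X)=\sum_hq_hX^h$. Expanding each $e^{-ht}$ by Taylor's formula with $m$ terms, we get
$$
|Q_1(e^{-t})|\leq\e\sum_{i<m}\frac{(Kt)^i}{i!}+H(K+1)\frac{(Kt)^m}{m!}\leq\e e^{Kt}+\e\frac{(2Kt)^m}{m!}\leq2\e e^{2Kt}.
$$
To obtain $Q$, divide $Q_1$ by the largest power of $X$ that divides it. This costs a factor of at most $e^{Kt}$.
\end{proof}

The next lemma is the core of the paper.

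\begin{lem}\label{lem2.2}
Let $H>K\geq K_0(\a)$ be integers, and let $m=\lfloor\sqrt{K\log_2H}\rfloor$. Let $w$ be a weight, let $0\leq u<1$, and suppose that
$$
1\leq x\leq4^mH^{-5}.
$$
Then there is an integer $k$ with $1\leq k\leq9K$ and $\|xf_w(k+u)\|>H^{-12}$.
\end{lem}

\begin{proof}
Take $Q$ from Lemma \ref{lem2.1} and set
$$
P(X)=(1-X)^jQ(X)^2=\sum_{h=0}^{2K+j}p_hX^h.
$$
The $p_h$ are integers, and since $K+1\leq H$ we have
\begin{equation}\label{2.2}
\sum_h|p_h|\leq2^jH^4.
\end{equation}
For $z\geq1$ define
$$
F(z)=\int_0^{\infty}w(t)(1-e^{-t})^jQ(e^{-t})^2e^{-zt}\,t^{-\a-1}\,dt.
$$
The integral converges because $j>\a$. The function $F$ is positive and decreasing, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{2.3}
F(z+1)^2\leq F(z)F(z+2).
\end{equation}

We estimate $F$ at three points. The trivial bound $|Q(e^{-t})|\leq H^2$ and the bound of Lemma \ref{lem2.1} give, respectively,
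\begin{equation}\label{2.4}
F(1)\ll H^4,\qquad F(6K+1)\ll H^44^{-m}.
\end{equation}
For a lower bound, let $\log3H\leq t\leq1+\log3H$. Since $|Q(0)|\geq1$, we have
$$
|Q(e^{-t})|\geq1-\frac{He^{-t}}{1-e^{-t}}\geq\frac12.
$$
Keeping only this range of $t$, we find that
\begin{equation}\label{2.5}
F(3)\gg H^{-3}(\log H)^{-\a-1}\gg H^{-7/2}.
\end{equation}

For $n\in\N$ put $G(n)=xF(n+u)/|\Gamma(-\a)|$. By \eqref{2.1},
\begin{equation}\label{2.6}
G(n)=\Big|\sum_hp_h\,xf_w(n+h+u)\Big|.
\end{equation}
By \eqref{2.3} the ratio $G(n+1)/G(n)$ is nondecreasing in $n$. Hence \eqref{2.4} and \eqref{2.5} give
\begin{equation}\label{2.7}
\frac{G(n+1)}{G(n)}\geq\frac{F(2+u)}{F(1+u)}\geq\frac{F(3)}{F(1)}\gg H^{-15/2}.
\end{equation}
The two bounds on $x$ give
$$
G(1)\gg H^{-7/2},\qquad G(6K+1)\ll H^{-1}.
$$
In particular $G(6K+1)\leq1/2$ if $K_0$ is large enough.

Let $n\leq6K+1$ be the least positive integer with $G(n)\leq1/2$. Either $n=1$, or $G(n-1)>1/2$ and \eqref{2.7} applies. In both cases
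$$
\|G(n)\|=G(n)\gg H^{-15/2}.
$$
Since the $p_h$ are integers, \eqref{2.6} and \eqref{2.2} show that for some $h\leq2K+j$
$$
\|xf_w(n+h+u)\|\gg H^{-23/2}.
$$
If $K_0$ is large enough, the left side therefore exceeds $H^{-12}$, and $k=n+h\leq8K+j+1\leq9K$.
\end{proof}

The remaining three lemmas are known. The first two are needed only for Theorem \ref{th1.1}(b), and the third only for Theorem \ref{th1.4}. Estimates like the first were applied to polynomials with restricted coefficients in \cite{BEK}.

\begin{lem}\label{lem2.3}
Let $g$ be a polynomial with $|g|\leq1$ on the unit disc, and let $0<u<1$. Then
$$
\max_{[1-u,1]}|g|\geq|g(0)|^{\pi/u}.
$$
\end{lem}

\begin{proof}
In the unit disc slit along $[1-u,1]$, the harmonic measure of the slit at the origin is $\frac2{\pi}\arcsin\frac u{2-u}\geq u/\pi$. The claim follows from the two-constants theorem. See \cite[Chapter 3]{Ahl} for both facts.
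\end{proof}

\begin{lem}[Flatness theorem, \cite{KL}]\label{lem2.4}
There is an absolute constant $C_0$ with the following property. If a compact convex body $\mathcal K\subset\R^N$ contains no point of $\Z^N$, then for some nonzero $a\in\Z^N$
$$
\max_{v\in\mathcal K}\langle a,v\rangle-\min_{v\in\mathcal K}\langle a,v\rangle\leq C_0N^2.
$$
\end{lem}

\begin{lem}[Selberg; see \cite{Va}]\label{lem2.5}
Let $\chi$ be the indicator function of a bounded interval, and let $\Omega>0$. There are continuous integrable functions $g_-\leq\chi\leq g_+$ whose Fourier transforms $\widehat g_{\pm}(x)=\int g_{\pm}(y)e(-xy)\,dy$ vanish for $|x|\geq\Omega$, and which satisfy $\int|g_{\pm}-\chi|\leq1/\Omega$.
\end{lem}

\section{Proof of Theorem \ref{th1.1}}\label{sec3}

We use repeatedly that \eqref{1.3} implies $T\leq\frac1{10}\sqrt{NT}$ and $N\leq e^{T/12}$.

\subsection{The lower bound for the return time}

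Apply Lemma \ref{lem2.2} with $u=0$, $K=\lfloor N/9\rfloor$ and $H=\lfloor e^{T/12}\rfloor\geq N$. As $N\to\infty$, uniformly in $T$,
$$
\log4^m=\Big(2\sqrt{\tfrac{\log2}{108}}+o(1)\Big)\sqrt{NT},
$$
and $2\sqrt{(\log2)/108}>0.16$. Also $\log H^5\leq5T/12\leq\sqrt{NT}/24$. For large $N$ we therefore have
$$
4^mH^{-5}\geq\exp\big(\tfrac1{10}\sqrt{NT}\big).
$$
The lemma gives $k\leq N$ with $\|xf_w(k)\|>H^{-12}\geq e^{-T}$. This proves part (a).

\subsection{Sharpness}

Let $x\geq\exp(20\sqrt{NT})$, and consider
$$
\mathcal K=\Big\{\big(xf_w(k)+y_k\big)_{k\leq N}:\ |w-1|\leq e^{-T},\ |y_k|\leq e^{-T}\Big\}\subset\R^N.
$$
This set is convex and has nonempty interior. It is compact, because the admissible $w$ form a weak-$*$ compact subset of $L^{\infty}$ and the kernels in \eqref{1.2} are integrable. Part (b) asserts that $\mathcal K$ contains an integer point.

The width of $\mathcal K$ in a direction $a\in\Z^N\setminus\{0\}$, in the sense of Lemma \ref{lem2.4}, equals
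\begin{equation}\label{3.1}
2e^{-T}\sum_k|a_k|+\frac{2xe^{-T}}{|\Gamma(-\a)|}\,I(a),\qquad
I(a)=\int_0^{\infty}\Big|\sum_ka_kR(kt)\Big|\,t^{-\a-1}\,dt.
\end{equation}
It suffices to show that this exceeds $C_0N^2$. If $\sum_k|a_k|\geq e^{2T}$, the first term is already at least $2N^{12}$. So we assume that $\sum_k|a_k|<e^{2T}$, and claim that
\begin{equation}\label{3.2}
I(a)\geq\exp\big(-19\sqrt{NT}\big).
\end{equation}
Given this, the second term in \eqref{3.1} is $\gg\exp(0.9\sqrt{NT})$, which is enough.

Write $\sum_ka_kR(kt)=A(e^{-t})-U(t)$, where
$$
A(X)=\sum_{k\leq N}a_kX^k,\qquad U(t)=\sum_{i<j}\frac{(-t)^i}{i!}\sum_{k\leq N}a_kk^i.
$$
There are two cases.

\smallskip

a) Suppose that $U\neq0$. Its degree is less than $j$, and its leading coefficient is at least $1/(j-1)!$ in absolute value. Hence the integral of $|U|$ over any interval of length $1$ is $\gg1$. On $[3T,3T+1]$ we have $|A(e^{-t})|\leq e^{-T}$. Thus $I(a)\gg T^{-\a-1}$, and \eqref{3.2} follows.

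\smallskip

b) Suppose that $U=0$. Write $A(X)=X^hA_0(X)$ with $h\leq N$ and $|A_0(0)|\geq1$, and put $u=\sqrt{T/N}\leq1/10$. Lemma \ref{lem2.3}, applied to $A_0/\sum_k|a_k|$, gives
$$
\max_{[1-u,1]}|A_0|\geq e^{-2\pi T/u}=\exp\big(-2\pi\sqrt{NT}\big).
$$
On the same interval $X^h\geq e^{-2uN}=\exp(-2\sqrt{NT})$. So $|A|$ is at least $M=\exp(-9\sqrt{NT})$ at some point of $[1-u,1]$. Since $|A'|\leq Ne^{2T}$ on $[0,1]$, we have $|A|\geq M/2$ on a subinterval of $[1-u,1]$ of length $M/(2Ne^{2T})$. Under the substitution $X=e^{-t}$ this subinterval corresponds to a longer one contained in $[0,1]$, where $t^{-\a-1}\geq1$. Therefore
$$
I(a)\geq\frac{M^2}{4Ne^{2T}}\geq\exp\big(-19\sqrt{NT}\big).
$$

\smallskip

This proves \eqref{3.2}, and with it Theorem \ref{th1.1}.

\section{Proof of Theorem \ref{th1.2}}\label{sec4}

We first combine Theorem \ref{th1.1}(a) with Dirichlet's theorem. The result is that the numbers $k^{\a}$ cannot be generated by few real numbers, even approximately, unless the coefficients are very large.

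\begin{lem}\label{lem4.1}
Let $N\geq N_0(\a)$, let $T$ satisfy \eqref{1.3}, and let $\lambda_1,\ldots,\lambda_r\in\R$. Suppose that for each $k\leq N$ there are integers $a,a_1,\ldots,a_r$ with $1\leq a\leq T/2$, $|a_i|\leq e^{T/4}$ and
$$
\Big|ak^{\a}-\sum_{i=1}^ra_i\lambda_i\Big|\leq\exp\big(-\sqrt{NT}\big).
$$
Then $r>\frac1{30}\sqrt{N/T}$.
\end{lem}

\begin{proof}
Clearly $r\geq1$. Suppose that $r\leq\frac1{30}\sqrt{N/T}$. Let $L$ be the least common multiple of the positive integers up to $T/2$. By \cite{Han}, $L\leq3^{T/2}\leq e^{0.55T}$. Dirichlet's theorem gives a positive integer $y\leq\lceil e^{2T}\rceil^r$ with $\|y\lambda_i\|\leq e^{-2T}$ for all $i$. The number $x=Ly$ satisfies
$$
0\leq\log x\leq0.55T+r(2T+1)\leq3rT\leq\tfrac1{10}\sqrt{NT}.
$$

Take any $k\leq N$ and the corresponding integers $a,a_i$. Then $L/a$ is an integer, and $xk^{\a}$ differs from $(L/a)\sum_ia_iy\lambda_i$ by at most $x\exp(-\sqrt{NT})$. Using $r\leq N\leq e^{T/12}$, we obtain
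$$
\|xk^{\a}\|\leq Lre^{T/4}e^{-2T}+\exp\big(-0.9\sqrt{NT}\big)\leq e^{-1.1T}+e^{-9T}\leq e^{-T}.
$$
This contradicts Theorem \ref{th1.1}(a).
\end{proof}

We turn to the theorem. Set
$$
T=4\d^{-2}\log N,\qquad B=\lceil\d^{-2}\log N\rceil,\qquad\eta=\exp\big(-\sqrt{NT}\big).
$$
For large $N$ the condition \eqref{1.3} holds and $B\leq T/2$. Call a set $\D\subset\{1,\ldots,N\}$ \emph{separated} if
$$
\Big|\sum_{k\in\D}n_kk^{\a}\Big|>\eta
$$
for every nonzero integer vector $(n_k)$ with all $|n_k|\leq B$.

Let $\D_0$ be a maximal separated set. If $k\leq N$ is not in $\D_0$, then some vector supported on $\D_0\cup\{k\}$ violates the inequality, and it must have $n_k\neq0$. Hence the numbers $d^{\a}$, $d\in\D_0$, satisfy the hypothesis of Lemma \ref{lem4.1}; for $k\in\D_0$ that hypothesis is trivial. It follows that
$$
|\D_0|>\frac1{30}\sqrt{\frac NT}=\frac{\d}{60}\sqrt{\frac N{\log N}}.
$$
Let $r$ be the least integer not smaller than the right side, and let $\D$ be any subset of $\D_0$ with $r$ elements.

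It remains to pass from separation to simultaneous approximation. We use a product of positive kernels, following the method of Bohr and Jessen \cite{BJ}; see \cite{GM} for its quantitative forms. Let
$$
\Phi(y)=\kappa\cos^{2B}(\pi y),\qquad\kappa=4^B\binom{2B}B^{-1}\leq2B+1.
$$
This is a nonnegative trigonometric polynomial with frequencies $|n|\leq B$ and constant term $1$. Its coefficients are nonnegative and have sum $\kappa$. If $\|y\|\geq\d$, then for large $N$
\begin{equation}\label{4.1}
\Phi(y)\leq(2B+1)e^{-\pi^2\d^2B}\leq(2B+1)N^{-9}\leq\frac1{4r}.
\end{equation}

Let $J$ be an interval of length $X=\exp(3\d^{-1}\sqrt{N\log N})$. We have $\sqrt{NT}=2\d^{-1}\sqrt{N\log N}$ and $r\log\kappa=o(\sqrt N)$, so $X\geq\kappa^r/\eta$ for large $N$. For $E\subset\D$ put
$$
W_E(x)=\prod_{k\in E}\Phi(k^{\a}x-\theta_k).
$$
Expand the product. Since $\D$ is separated, every term except the constant term $1$ has frequency exceeding $\eta$ in absolute value. The absolute values of the coefficients add up to at most $\kappa^r$. Therefore
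\begin{equation}\label{4.2}
\Big|\frac1X\int_JW_E(x)\,dx-1\Big|\leq\frac{\kappa^r}{\pi\eta X}\leq\frac13.
\end{equation}

Suppose that for each $x\in J$ there is $k\in\D$ with $\|k^{\a}x-\theta_k\|\geq\d$. Then \eqref{4.1} gives
$$
W_{\D}(x)\leq\frac1{4r}\sum_{k\in\D}W_{\D\setminus\{k\}}(x),\qquad x\in J.
$$
Averaging over $J$ and using \eqref{4.2}, we get $2/3\leq1/3$. This contradiction proves Theorem \ref{th1.2}.

\section{Proof of Theorem \ref{th1.3}}\label{sec5}

We construct $\A$ greedily. For $k=1,2,\ldots$ in turn, put $k$ into $\A$ unless there is a relation
$$
ak^{\a}=\sum_{d\in\A,\ d<k}a_dd^{\a},\qquad a\in\{1,2\},\quad a_d\in\{0,\pm1,\pm2\}.
$$
For each large $N$, the numbers $d^{\a}$ with $d\in\A\cap[1,N]$ satisfy the hypothesis of Lemma \ref{lem4.1} with $T=12\log N$. Hence
$$
|\A\cap[1,N]|>\frac1{30\sqrt{12}}\sqrt{\frac N{\log N}}>\frac1{110}\sqrt{\frac N{\log N}}.
$$

The numbers $k^{\a}$, $k\in\A$, satisfy no nontrivial relation with coefficients in $\{0,\pm1,\pm2\}$, since the largest index in such a relation would have been rejected. So the finite sums $\sum_{k\in\A}n_kk^{\a}$ with $n_k\in\{0,\pm1\}$ are all distinct.

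The inequality \eqref{1.4} now follows by the classical argument with Riesz products (see \cite{Rud}). Let $E\subset\A$ be finite, choose $\e_k=\pm1$ so that $\e_kc_k=|c_k|$, and put
$$
W(x)=\prod_{k\in E}\big(1+\e_k\sin(k^{\a}x+\theta_k)\big)\geq0.
$$
When $W$ is expanded into exponentials, all the frequencies are distinct. Thus its constant term is $1$, and its terms with frequencies $\pm k^{\a}$ add up to $\e_k\sin(k^{\a}x+\theta_k)$. Writing $\mathbf M$ for the mean value over $\R$, we obtain
$$
\mathbf M(W)=1,\qquad\mathbf M\Big(W(x)\sum_{k\in E}c_k\sin(k^{\a}x+\theta_k)\Big)=\frac12\sum_{k\in E}|c_k|.
$$
Since $W\geq0$, this gives \eqref{1.4}.

If the series over $\A$ converges uniformly on $\R$, its partial sums are uniformly bounded, and \eqref{1.4} yields $\sum_{k\in\A}|c_k|<\infty$. The converse is immediate.

\section{Proof of Theorem \ref{th1.4}}\label{sec6}

Let $S=\sum_{k\leq N}\e_kk^{\a}$, where the signs $\e_k$ are independent and uniformly distributed, and put
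$$
\varphi(x)=\mathbb E\,e(xS)=\prod_{k\leq N}\cos(2\pi xk^{\a}),\qquad V(y)=\sum_{k\leq N}\|yk^{\a}\|^2.
$$
Since $|\cos\pi y|\leq\exp(-4\|y\|^2)$, we have
\begin{equation}\label{6.1}
|\varphi(x)|\leq\exp\big(-4V(2x)\big).
\end{equation}
Set $\Omega=N/\eta$. We claim that
\begin{equation}\label{6.2}
V(y)\gg N^{1/6}\qquad\text{for }\tfrac12N^{-\a}\leq y\leq2\Omega.
\end{equation}
To see this, let
$$
K=\lfloor N^{1/30}\rfloor,\qquad H=K+1,\qquad D=\lfloor N/(10K)\rfloor.
$$

\smallskip

a) Suppose that $y\leq D^{-\a}$. Then $k_0=(2y)^{-1/\a}$ satisfies $D\ll k_0\leq N$, and $\|yk^{\a}\|=yk^{\a}$ for $k\leq k_0$. Hence
$$
V(y)\geq y^2\sum_{k\leq k_0}k^{2\a}\gg k_0\gg N^{1/6}.
$$

\smallskip

b) Suppose that $D^{-\a}\leq y\leq2\Omega$, and put $x=yD^{\a}\geq1$. We have $\log x\leq N^{1/60}+O(\log N)$, while $m=\lfloor\sqrt{K\log_2H}\rfloor\gg N^{1/60}\sqrt{\log N}$. So $x\leq4^mH^{-5}$ for large $N$. For each $v=0,\ldots,D-1$, Lemma \ref{lem2.2} with $w=1$ and $u=v/D$ gives an integer $k$ with $1\leq k\leq9K$ and
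$$
\|y(Dk+v)^{\a}\|=\|x(k+u)^{\a}\|>H^{-12}.
$$
The $D$ integers $Dk+v$ obtained in this way lie in $[1,N]$ and are distinct modulo $D$. Hence
$$
V(y)\geq DH^{-24}\gg NK^{-25}\geq N^{1/6}.
$$

\smallskip

This proves \eqref{6.2}. Now let $g$ be either of the functions $g_{\pm}$ given by Lemma \ref{lem2.5} for the interval $[-\eta,\eta]$ and our $\Omega$. Then
$$
\widehat g(x)=\frac{\sin2\pi\eta x}{\pi x}+O(\eta/N),\qquad|\widehat g(x)|\leq3\eta,
$$
and by Fourier inversion
$$
\mathbb E\,g(S-\tau)=\int_{-\Omega}^{\Omega}\widehat g(x)\varphi(x)e(-x\tau)\,dx.
$$
By \eqref{6.1} and \eqref{6.2}, the range $|x|\geq N^{-\a}/4$ contributes $\ll N\exp(-cN^{1/6})$ for some $c=c(\a)>0$. This is $o(\eta/\sigma)$, because $\sigma^2\asymp N^{2\a+1}$ and $\eta\geq\exp(-N^{1/60})$.

In the range $|x|<N^{-\a}/4$ substitute $x=s/\sigma$. Here $V(2x)=4s^2$, so $|\varphi(s/\sigma)|\leq e^{-16s^2}$. Since $\sigma N^{-\a}\to\infty$, the range of $s$ increases to the whole line, and for each fixed $s$
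$$
\varphi(s/\sigma)\to e^{-2\pi^2s^2},\qquad\frac{\widehat g(s/\sigma)}{2\eta}\to1,
$$
uniformly in $\eta$. By dominated convergence, uniformly in $\tau$ and $\eta$,
$$
\mathbb E\,g(S-\tau)=\frac{2\eta}{\sigma}\Big(\int_{\R}e^{-2\pi^2s^2}e(-s\tau/\sigma)\,ds+o(1)\Big)
=\frac{2\eta}{\sigma\sqrt{2\pi}}\Big(e^{-\tau^2/(2\sigma^2)}+o(1)\Big).
$$
The probability that $|S-\tau|\leq\eta$ lies between the values of the left side for $g=g_-$ and $g=g_+$. Theorem \ref{th1.4} follows.

\begin{thebibliography}{99}

\bibitem{Ahl} L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, 1973.

\bibitem{BKW} M. Bays, J. Kirby, A.~J. Wilkie, A Schanuel property for exponentially transcendental powers, \emph{Bull. London Math. Soc.} 42 (2010), 917--922.

\bibitem{Bes} A.~S. Besicovitch, On the linear independence of fractional powers of integers, \emph{J. London Math. Soc.} 15 (1940), 3--6.

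\bibitem{BP} A. Bloch, G. P\'olya, On the roots of certain algebraic equations, \emph{Proc. London Math. Soc.} (2) 33 (1932), 102--114.

\bibitem{BJ} H. Bohr, B. Jessen, One more proof of Kronecker's theorem, \emph{J. London Math. Soc.} 7 (1932), 274--275.

\bibitem{BEK} P. Borwein, T. Erd\'elyi, G. K\'os, Littlewood-type problems on $[0,1]$, \emph{Proc. London Math. Soc.} (3) 79 (1999), 22--46.

\bibitem{CJ} T.~W. Chaundy, A.~E. Jolliffe, The uniform convergence of a certain class of trigonometrical series, \emph{Proc. London Math. Soc.} (2) 15 (1916), 214--216.

\bibitem{Gab} M.~R. Gabdullin, Trigonometric series with noninteger harmonics, arXiv:2102.05698.

\bibitem{GM} S.~M. Gonek, H.~L. Montgomery, Kronecker's approximation theorem, \emph{Indag. Math.} 27 (2016), 506--523.

\bibitem{HRR} B. Hanson, O. Roche-Newton, M. Rudnev, Higher convexity and iterated sum sets, \emph{Combinatorica} 42 (2022), 71--85.

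\bibitem{Han} D. Hanson, On the product of the primes, \emph{Canad. Math. Bull.} 15 (1972), 33--37.

\bibitem{Har} J. Harrison, Additive relations in irrational powers, arXiv:2512.04081.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{KL} R. Kannan, L. Lov\'asz, Covering minima and lattice-point-free convex bodies, \emph{Ann. of Math.} (2) 128 (1988), 577--602.

\bibitem{Og} K. Oganesyan, Uniform convergence criterion for non-harmonic sine series, arXiv:2011.14161.

\bibitem{Rud} W. Rudin, Trigonometric series with gaps, \emph{J. Math. Mech.} 9 (1960), 203--227.

\bibitem{Va} J.~D. Vaaler, Some extremal functions in Fourier analysis, \emph{Bull. Amer. Math. Soc.} 12 (1985), 183--216.

\bibitem{WW} E.~T. Whittaker, G.~N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge Univ. Press, 1927.

\end{thebibliography}

\end{document}
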